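\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage,palatino}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof. }}{\hfill$\square$\par\medskip}
\newcommand{\sweep}{\mbox{\sc sweep}}

\title{A Simpler Optimal Algorithm for the\\ Maximum-Density Segment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the maximum-density segment problem of sequence analysis.
Given $n$ pairs $(a_i,w_i)$ with positive $w_i$, one seeks a run of
consecutive pairs that maximizes $\sum a_i/\sum w_i$ subject to a lower
and an upper bound on $\sum w_i$. Chung and Lu proved that this can be
done online in $O(n)$ time. The main obstacle is that a point discarded
from a convex hull may be needed again after the upper bound has removed
its predecessors. We give a shorter proof in which such points are never
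recovered. One plain sweep with a double-ended queue is run on the left
ends of the segments and on their right ends. Either run may miss the
optimum, but a comparison of nested intervals shows that they cannot both
miss it.
\end{abstract}

\section{Introduction}

Let $S$ be a sequence of number pairs $(a_1,w_1),\ldots,(a_n,w_n)$ with
every $w_i$ positive, and let $w_{\min}$ and $w_{\max}$ be two numbers.
The {\em segment} $S(i,j)$ consists of the pairs in positions $i$ through
$j$. Its {\em width} is $w_i+\cdots+w_j$, and its {\em density} is
$a_i+\cdots+a_j$ divided by its width. It is {\em feasible} when its width
is at least $w_{\min}$ and at most $w_{\max}$. The {\em maximum-density
segment problem} asks for a densest feasible segment. As usual, arithmetic
operations and comparisons have unit cost.

The motivation comes from the study of nucleotide
composition~\cite{Huang,NL}. If all widths are one and $a_i$ indicates
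whether the $i$-th base of a DNA sequence is G or C, then a solution is a
region of admissible length with the highest GC content. Such inputs are
long, so one wants an {\em online} algorithm, which consumes $S$ in one
pass from left to right without preprocessing.

For unit widths and no upper bound, Huang~\cite{Huang} obtained
$O(nw_{\min})$ time, and Lin, Jiang, and Chao~\cite{LJC} obtained
$O(n\log w_{\min})$ time by means of right-skew decompositions.
Goldwasser, Kao, and Lu~\cite{GKL} reached linear time with both bounds,
first for unit widths and, in their journal version, for arbitrary widths.
Kim~\cite{Kim} recast the problem as one about tangents to the convex hull
of a sliding window of points. Chung and Lu~\cite{CL} pointed out that
Kim's analysis overlooks the cost of deleting points from the window, and
they gave an online $O(n)$-time algorithm for the general case. This is
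the theorem that we reprove (Theorem~2 in the arXiv version of~\cite{CL}).
Their algorithm deals with deletions by solving a series of auxiliary
problems, which need a second data structure, a second correctness proof,
and a charging argument.

Several other solutions have appeared since. Lee, Lin, and Lu~\cite{LLL}
obtained one while studying a more general problem. Bernholt, Eisenbrand,
and Hofmeister~\cite{BEH} used constrained Minkowski sums, which take
linear time for small integer widths. Curtis and Mu~\cite{CM} derived an
online algorithm from properties of right-skew partitions. Alam and
Mukhopadhyay~\cite{AM} repaired Kim's approach by cutting the input into
batches and making a forward and a backward pass, each with its own case
analysis, in every batch. There is also a general data structure for the
hull of a sliding window~\cite{Wang}. The works closest to ours
are~\cite{CL} and~\cite{AM}.

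We show that the damage caused by deletions need not be repaired. Our
algorithm calls one subroutine twice, and it has no batches, backward
passes, or auxiliary problems. The subroutine is assembled from known
parts: Kim's geometric view, Graham's scan~\cite{Graham,Andrew}, and the
one-way search for a tangent from~\cite{GKL,CL}. Its first call is
essentially the algorithm of Chung and Lu with the auxiliary problems left
out. The second call exchanges the roles of the two ends of a segment.
What is new, to our knowledge, is that one of the two calls must succeed.
The reason is the following evident property of segments:
\begin{equation}\label{eq:nest}
\mbox{if $I\subseteq I'\subseteq I''$, and $I$ and $I''$ are feasible,
then $I'$ is feasible.}
\end{equation}

Section~\ref{sec:main} presents the algorithm and says when one sweep can
fail. Section~\ref{sec:two} shows that the two sweeps cannot both fail,
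which completes the proof. Section~\ref{sec:prefix} is a supplement for
applications that want an answer after every input pair.

\section{The main algorithm}
\label{sec:main}

For $0\le k\le n$, let $x_k=w_1+\cdots+w_k$ and $y_k=a_1+\cdots+a_k$. For
$u\ne v$, let
\[
s(u,v)=s(v,u)=\frac{y_v-y_u}{x_v-x_u}.
\]
For $i<j$, we identify the index interval $[i,j]$ with the segment
$S(i+1,j)$, whose width is $x_j-x_i$ and whose density is $s(i,j)$.

A sweep has a sign $\sigma\in\{+1,-1\}$. We call $u$ a {\em partner} of $v$
if $\sigma=+1$ and $[u,v]$ is feasible, or if $\sigma=-1$ and $[v,u]$ is
feasible. Since $x_0<\cdots<x_n$, the partners of $v$, if there are any,
form an interval $[\ell_v,r_v]$, and neither $\ell_v$ nor $r_v$ decreases
as $v$ grows. Two advancing pointers find these intervals in $O(n)$ time
overall.

The algorithm is shown in Figure~\ref{fig:main}. The iteration of Step~2 of
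$\sweep$ for index $v$ is {\em round $v$}. The sweep keeps an increasing
list $Q$ of indices. At any moment, $b<c$ denote the last two members of
$Q$, $z$ denotes the member farthest from $v$, and $z'$ denotes the
neighbor of $z$ in $Q$. Thus $z$ is the first member if $\sigma=+1$ and
the last member if $\sigma=-1$.

\begin{figure}[t]
\hrule
\begin{tabbing}
xxx\=xxx\=xxx\=xxx\=xxx\=\kill
\\
\>{\bf algorithm} {\sc main}\\
1\>\>{\bf call} $\sweep(+1)$ and $\sweep(-1)$;\\
2\>\>{\bf return} a densest interval among their outputs, if there is any;\\
\\
\>{\bf subroutine} $\sweep(\sigma)$\\
1\>\>let $Q$ be empty;\\
2\>\>{\bf for} each $v\in[0,n]$ that has a partner, in increasing order, {\bf do} \{\\
3\>\>\>delete from the front of $Q$ all indices less than $\ell_v$;\\
4\>\>\>{\bf for} each partner $k$ of $v$ that has never been in $Q$, in increasing order, {\bf do} \{\\
5\>\>\>\>{\bf while} $|Q|\ge2$ {\bf and} $\sigma\cdot s(b,c)>\sigma\cdot s(c,k)$ {\bf do} delete $c$;\\
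6\>\>\>\>append $k$ to $Q$;\\
7\>\>\>\}\\
8\>\>\>{\bf while} $|Q|\ge2$ {\bf and} $s(z,v)<s(z',v)$ {\bf do} delete $z$;\\
9\>\>\>{\bf if} $Q$ is nonempty {\bf then} {\bf output} the interval with ends $z$ and $v$;\\
10\>\>\}
\end{tabbing}
\hrule
\caption{The complete algorithm.}
\label{fig:main}
\end{figure}

From Step~4 of a round to its end, every member of $Q$ is a partner of $v$.
In particular, every output is feasible. Moreover, the points
$(x_k,\sigma y_k)$ with $k\in Q$ always form a {\em convex chain}, that is,
their consecutive slopes are nondecreasing. Step~5 enforces this before
each insertion, and deleting an end of a convex chain leaves a convex
chain.

For the analysis, suppose that a feasible interval exists, and let
$\lambda$ be the maximum density. We use the standard shift of fractional
programming~\cite{Dink}. Replacing each $y_k$ by $y_k-\lambda x_k$ lowers
all slopes by $\lambda$ and changes the outcome of no test. We may
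therefore assume that $\lambda=0$, so that
\begin{equation}\label{eq:zero}
\mbox{$y_j\le y_i$ for every feasible $[i,j]$, with equality exactly when
$[i,j]$ is optimal.}
\end{equation}

\begin{lemma}\label{lem:sweep}
Assume $\lambda=0$, and let $u$ be a partner of $v$ in $\sweep(\sigma)$.
Then at least one of the following statements holds.
\begin{enumerate}
\item Round $v$ outputs an interval of density at least $s(u,v)$.
\item Some $v'\le v$ has both $u$ and an index $u'$ with
$\sigma y_{u'}<\sigma y_u$ as partners.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h_k=\sigma y_k$ and $q_k=(x_k,h_k)$. For either sign, whenever $k$
is a partner of $t$ we have
\begin{equation}\label{eq:slope}
\frac{h_k-h_t}{|x_k-x_t|}=-s(k,t)\ge0.
\end{equation}
Index $u$ is appended in round $v$ or earlier. Since $\ell_v\le u$, Step~3
does not delete it in any round up to $v$. This leaves three cases.
\begin{itemize}
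\item Case 1: Step~5 deletes $u=c$ in a round $v'\le v$. Then $q_u$ lies
strictly above the line segment $q_bq_k$. Hence $h_b<h_u$ or $h_k<h_u$,
and Statement~2 holds.

\item Case 2: Step~8 deletes $u=z$ in a round $v'\le v$. By
Equation~(\ref{eq:slope}),
\[
0\le\frac{h_{z'}-h_{v'}}{|x_{z'}-x_{v'}|}<\frac{h_u-h_{v'}}{|x_u-x_{v'}|}.
\]
The first denominator is the smaller one. Hence $h_{z'}<h_u$, and
Statement~2 holds.

\item Case 3: $u$ is in $Q$ at the end of round $v$. If $u=z$, then
Statement~1 holds. Otherwise, Step~8 stopped because $s(z',v)\le s(z,v)$.
By Equation~(\ref{eq:slope}), a partner $k$ of $v$ satisfies
$s(k,v)\le s(z,v)$ if and only if $q_k$ is on or above the line $q_zq_v$.
The chain starts on this line at $q_z$, and its next vertex $q_{z'}$ is on
or above it. By convexity, so are all its other vertices. Hence
$s(u,v)\le s(z,v)$, and Statement~1 holds.
\end{itemize}
\end{proof}

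\section{Coping with lost indices}
\label{sec:two}

One sweep is not enough. Take unit widths, $w_{\min}=4$, $w_{\max}=6$, and
$(a_1,\ldots,a_7)=(2,1,0,-4,0,0,3)$. The only optimal interval is $[1,7]$,
but $\sweep(+1)$ loses index~$1$ at Step~5 of round~$6$. We now show that
whenever this happens to one sweep, the other makes up for it.

\begin{theorem}\label{thm:main}
Algorithm {\sc main} solves the maximum-density segment problem online in
$O(n)$ time.
\end{theorem}

\begin{proof}
All outputs are feasible, so it suffices to show that one of them is
optimal when a feasible interval exists. Let $\lambda=0$, let $[i,j]$ be
optimal, and suppose that neither sweep outputs an optimal interval. We
apply Lemma~\ref{lem:sweep} to each sweep.
\begin{itemize}
\item With $\sigma=+1$ and $(u,v)=(i,j)$, it gives feasible intervals
$[i_1,j_1]$ and $[i,j_1]$ such that $j_1\le j$ and $y_{i_1}<y_i$.
\item With $\sigma=-1$ and $(u,v)=(j,i)$, it gives feasible intervals
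$[i_2,j_2]$ and $[i_2,j]$ such that $i_2\le i$ and $y_{j_2}>y_j$.
\end{itemize}
Thus $y_{i_1}<y_i=y_j<y_{j_2}$. By~(\ref{eq:zero}), none of $[i_1,j]$,
$[i,j_2]$, and $[i_1,j_2]$ is feasible. However,
\[
\begin{array}{lcl}
i_2\le i_1 & \mbox{implies} & [i_1,j_1]\subseteq[i_1,j]\subseteq[i_2,j],\\[2pt]
j_1\le j_2 & \mbox{implies} & [i,j_1]\subseteq[i,j_2]\subseteq[i_2,j_2],\\[2pt]
i_1<i_2\mbox{ and }j_2<j_1 & \mbox{imply} & [i_2,j_2]\subseteq[i_1,j_2]\subseteq[i_1,j_1].
\end{array}
\]
One of these three lines applies. In each of them the first and last
intervals are feasible and the middle one is not, which
contradicts~(\ref{eq:nest}).

The running time is $O(n)$ because each sweep appends every index to $Q$ at
most once and deletes indices only at the ends of $Q$.

To work online, run the two sweeps side by side and keep the densest output
so far. When $(a_k,w_k)$ arrives, compute $x_k$ and $y_k$ and execute round
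$k$ of $\sweep(+1)$. Also execute every pending round $v$ of $\sweep(-1)$
with $x_k-x_v>w_{\max}$; all partners of such a $v$ have already been read.
When the input ends, execute the remaining rounds of $\sweep(-1)$. This
reads $S$ once, with no preprocessing and no advance knowledge of $n$.
After the $k$-th pair is handled, all points $(x_u,y_u)$ with
$x_k-x_u>w_{\max}$ can be forgotten.
\end{proof}

\section{Maintaining the optimum of every prefix}
\label{sec:prefix}

Theorem~\ref{thm:main} does not depend on this section. A round of
$\sweep(-1)$ examines the input up to width $w_{\max}$ beyond its index,
much as the subroutine {\sc variant} of Chung and Lu scans ahead of their
main loop. If an application needs the optimum of each prefix without
delay, Lemma~\ref{lem:sweep} gives a short proof of that as well. For this
we borrow the idea of splitting the window from~\cite{GKL,CL,AM}.

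Let $\sigma=+1$, and start with $m=-1$. For each $v$ that has a partner, in
increasing order, do the following.
\begin{enumerate}
\item If $\ell_v>m$, begin a new {\em phase}. Set $m=r_v$ and $p=\ell_v$,
and compute $\tau_k=\min_{k<k'\le m}s(k,k')$ for $\ell_v\le k<m$. Replace
the current copy of $\sweep(+1)$, if any, by a new copy that sees only the
indices greater than $m$. (The new copy has no round before $v$.)
\item Execute round $v$ of the current copy, if it has one.
\item Set $p=\max(p,\ell_v)$. While $p<m$ and $\tau_p<s(p,v)$, increase $p$
by one. Output $[p,v]$.
\end{enumerate}

\begin{theorem}
This procedure runs in $O(n)$ time. For every $t$ such that $S(1,t)$ has a
feasible segment, a densest output of the iterations $v\le t$ is a
maximum-density segment of $S(1,t)$.
\end{theorem}

\begin{proof}
We have $\ell_v\le p\le m\le r_v$ at each output of Step~3, so all outputs
are feasible. Shift the slopes so that the maximum density in $S(1,t)$ is
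zero, and let $[i,j]$ attain it. By~(\ref{eq:zero}), every partner $k$ of
$j$ has $y_k\ge y_i$. Consider the phase containing iteration $j$, up to
that iteration, and note that $\ell_j\le m\le r_j$.

Suppose $i>m$. Every partner seen by the current copy lies in $[m+1,r_j]$
and so is a partner of $j$. Apply Lemma~\ref{lem:sweep} to the points with
indices in $[m+1,j]$. Statement~2 fails for $(u,v)=(i,j)$, so round $j$
outputs an interval of density zero.

Suppose $i\le m$. In each iteration $v$ under consideration,
$\ell_v\le i\le r_v$, and hence $s(i,v)\le0$. If $i<m$, then $\tau_i\ge0$,
because $[i+1,m]$ consists of partners of $j$. Therefore $p$ never passes
$i$. At the end of iteration $j$, either $p=i$, or $p<i$ and
$s(p,i)\ge\tau_p\ge s(p,j)$. In the latter case $s(p,j)\ge s(i,j)$, since
$s(p,j)$ is an average of $s(p,i)$ and $s(i,j)$ with positive weights.
Either way, $[p,j]$ is optimal.

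To compute the $\tau_k$, build the lower convex hull of the points with
indices $m,m-1,\ldots,\ell_v$, in this order, by Graham's
scan~\cite{Graham,Andrew}. This takes linear time, and $\tau_k$ is the
slope of the leftmost edge just after point $k$ is inserted. Different
phases scan disjoint ranges, different copies append disjoint sets of
indices, and $p$ never decreases. The total time is thus $O(n)$.
\end{proof}

\end{document}
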